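# Near-Linear Complexity of the Voronoi Diagram and of the Distance to a Measure for Random Surface Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Voronoi diagram of $n$ points of $\mathbb R^d$ can have about $n^{\lceil d/2\rceil}$ faces, and a well-spaced sample of a smooth surface of $\mathbb R^3$ can produce about $n^{3/2}$. In this article, we prove that the expected number of faces is $O(n\log n)$ when the points are drawn independently on any hypersurface. The bound is optimal, holds in every dimension, needs neither smoothness nor genericity, and survives random noise and outliers. It improves to $O(n)$ on generic smooth hypersurfaces. We deduce that the exact $k$-distance has expected size $O(k^dn\log n)$, and that for fixed $k$ it can be computed in near-linear time.

## 1 Introduction

Estimators of normals, curvatures and sharp features often begin by computing a Voronoi diagram, as do many surface reconstruction algorithms. Examples include the method of poles [2], the Voronoi Covariance Measure (VCM) [24], and its generalization by Cuel, Lachaud, Mérigot and Thibert [11]. Their cost is governed by the *size* of the diagram, that is, its total number of faces. This size is quadratic in the worst case in $\mathbb R^3$, yet it is observed to be almost linear on scanned surfaces. We prove a near-linear bound for random samples of arbitrary hypersurfaces.

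**Voronoi diagrams of surface samples.** In $\mathbb R^3$, the size is linear for well-spaced samples of a polyhedral surface [3]; see [1] for polyhedra in higher dimension. It is $O(n\log n)$ for well-spaced samples of a *generic* smooth surface [4]. Genericity cannot be dropped there, since points along a helix on a cylinder give size $\Theta(n^{3/2})$ [17].

Random samples have been studied shape by shape. Linear or near-linear bounds are known for the solid ball [15], for polyhedral surfaces [19, 20, 6] and for generic smooth surfaces of $\mathbb R^3$ [14]. The cylinder gives $\Theta(n\log n)$ [13]. For an arbitrary smooth surface of $\mathbb R^3$, the best bound we know of is Erickson's, which is $n^{3/2}$ up to logarithmic factors [18]. We know of no near-linear bound for general curved hypersurfaces when $d\ge4$.

**Distance to a measure.** To resist outliers, the authors of [11] replace the distance function by the distance to a measure [8], which for a point cloud is called the $k$-distance. It is a power distance whose sites are among $\binom nk$ barycenters. For this reason they regard its VCM as impractical, and they compute with the witnessed $k$-distance [22] instead. The actual cost of the $k$-distance is the size of the order-$k$ Voronoi diagram.

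**Contributions**

- We bound the expected size of the Voronoi diagram of any family of independent points by a norm of their intensity measure (Theorem 2.1). This gives $O(n\log n)$ on every Ahlfors-regular set of dimension $d-1$, with noise and outliers (Corollary 2.1). The order is optimal for every $d\ge3$ (Proposition 2.1).
- We remove the logarithm for generic smooth hypersurfaces, in every dimension (Theorem 3.1).
- We bound the expected size of the exact $k$-distance (Theorem 4.1), and the time needed to compute it and its VCM (Proposition 5.1).

The proof lifts the points to a paraboloid and works one scale at a time. Facets of large area are few because the total area is bounded. Facets of small area, or slivers, are counted by resampling one vertex, which compares them with the facets of a half-sample.

Dividing a perimeter by a typical edge length is a technique from the analysis of the simplex method [23, 12]. That a vertex of a sliver lies close to the circumsphere of the opposite face is the basis of sliver removal in meshing [16, 7]. The subsampling arguments follow Clarkson and Shor [10].

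**Notation.** We fix $d\ge2$. The Euclidean norm is $|\cdot|$, and $\mathbb B(x,r)$ is a closed ball. The size of the Voronoi diagram of $P$ is $|\mathrm{Vor}(P)|$. We write $\mathcal D_\ell$ for the half-open dyadic cubes of side $\ell\in\{1,\frac12,\frac14,\dots\}$, and $5Q$ for the concentric cube of side $5\ell$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d$.

## 2 Voronoi diagram of a random sample

### 2.1 Random samples and surface norm

The size of a Voronoi diagram is invariant under similarities, so we assume that all points lie in a fixed ball of diameter $1$.

**Definition 2.1 (Random sample).** A *random sample* $P$ consists of independent random points $X_1,\dots,X_n$, each of which may be missing. The law $\mu_i$ of $X_i$ thus has mass at most $1$. The *intensity* of $P$ is $\Lambda=\sum_i\mu_i$.

Keeping each point independently with probability $p$ gives a random sample of intensity $p\Lambda$, called the *$p$-thinning* of $P$.

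**Definition 2.2 (Surface norm).** For a measure $\Lambda$ and a cube $Q\in\mathcal D_\ell$, we set
$$
\Theta_\Lambda(Q)=\sup_{x\in\mathbb R^d,\ 0<r\le\ell}\Big(\frac\ell r\Big)^{d-1}\Lambda\big(\mathbb B(x,r)\cap5Q\big),
\qquad
\|\Lambda\|_*=\sup_{\ell}\sum_{Q\in\mathcal D_\ell}\Theta_\Lambda(Q).
$$

Intuitively, $\Theta_\Lambda(Q)$ is the mass of a piece of hypersurface of width $\ell$ that is everywhere as dense as the densest spot of $\Lambda$ in $5Q$. Both quantities are homogeneous and subadditive in $\Lambda$. For $n$ points of common law $\mu$, one has $\|\Lambda\|_*=n\|\mu\|_*$.

**Example 2.1 (Surfaces).** A compact set $S$ is *$A$-regular* if
$$
A^{-1}r^{d-1}\le\mathcal H^{d-1}(S\cap\mathbb B(x,r))\le Ar^{d-1}\qquad(x\in S,\ 0<r\le1).
$$
Compact Lipschitz hypersurfaces, polyhedral surfaces and their finite unions are regular for some $A$. Sharp edges, corners and self-intersections are therefore allowed. Let $\mu$ be a measure on $S$ with density at most $A$ with respect to $\mathcal H^{d-1}$. Then $\Theta_\mu(Q)\le CA^2\ell^{d-1}$, and $5Q$ meets $S$ for at most $CA^2\ell^{1-d}$ cubes of $\mathcal D_\ell$. Hence $\|\mu\|_*\le CA^4$.

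**Example 2.2 (Noise and outliers).** A translate of $5Q$ meets a bounded number of cubes of $\mathcal D_\ell$. Translating a measure therefore multiplies its norm by at most $C$. By averaging, $\|\mu*\nu\|_*\le C\|\mu\|_*$ for every probability measure $\nu$.

If $\omega$ has Lebesgue density at most $A$ in our ball, then $\Theta_\omega(Q)\le CA\ell^d$, so $\|\omega\|_*\le CA$.

**Example 2.3 (Jittered samples).** Take any $\varepsilon$-separated subset of an $A$-regular set, and move each point to an independent uniform position within distance $\varepsilon$. With constants depending on $A$, one has $\Theta_\Lambda(Q)\le C(\ell/\varepsilon)^{d-1}\min(1,\ell/\varepsilon)$. This quantity is nonzero for at most $C\ell^{1-d}\max(1,\varepsilon/\ell)$ cubes. Hence $\|\Lambda\|_*\le C\varepsilon^{1-d}$.

### 2.2 Size of the Voronoi diagram

Our main theorem is the following.

**Theorem 2.1.** *Let $P$ be a random sample with intensity $\Lambda$. Then*
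$$
\mathbb E\,|\mathrm{Vor}(P)|\le C\big(1+\|\Lambda\|_*\log(2+\|\Lambda\|_*)\big),
$$
*where $C$ depends only on $d$.*

Examples 2.1 and 2.2 give at once the bound for surfaces.

**Corollary 2.1.** *Let $\mu$ be a probability measure with density at most $A$ on an $A$-regular set. Let $\nu$ be any noise distribution, and $\omega$ an outlier distribution with Lebesgue density at most $A$. Let $P$ consist of $n\ge2$ independent points with law*
$$
(1-\pi)\,\mu*\nu+\pi\,\omega,\qquad 0\le\pi\le1,
$$
*supported in the ball of diameter $1$. Then $\mathbb E\,|\mathrm{Vor}(P)|\le C_1\,n\log n$, where $C_1$ depends only on $d$ and $A$.*

**Remark 1.** The constant involves neither the reach nor the curvature of the surface, and it is uniform in the noise and in the proportion of outliers. By Example 2.3, Erickson's helix also drops to size $O(n\log n)$ once its points are jittered at the scale of their spacing.

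**Remark 2.** The corollary has no analogue in codimension two, since two skew segments of $\mathbb R^3$, each carrying half of the points, give quadratic size. For the same reason, the outliers cannot be arbitrary.

The logarithm is necessary. For $d=3$ this is due to Devillers, Erickson and Goaoc [13].

**Proposition 2.1.** *Let $d\ge3$, and let $P$ consist of $n$ independent uniform points on the cylinder $\mathbb S^1\times[0,1]^{d-2}$. Then $\mathbb E\,|\mathrm{Vor}(P)|\ge c\,n\log n$ for large $n$.*

*Proof.* Consider two sample points $(e^{i\theta_1},y_1)$ and $(e^{i\theta_2},y_2)$ with angular gap $\varphi\in[1/n,1]$. Suppose that $|y_1-y_2|\le\rho$, where $\rho=(n\varphi)^{-1/(d-2)}\le1$.

Let $\theta_0$ and $y_0$ be the midpoints, and define $a>0$ by $2a(1-\cos\frac\varphi2)=\rho^2$. The two points lie on a sphere centered at $(ae^{i\theta_0},y_0)$. A point $(e^{i\theta},y)$ of the corresponding closed ball satisfies
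$$
|y-y_0|^2+2a\big(1-\cos(\theta-\theta_0)\big)\le\tfrac54\rho^2 .
$$
Hence $|y-y_0|\le2\rho$ and $|\theta-\theta_0|\le C\varphi$. The ball thus has probability at most $C\varphi\rho^{d-2}=C/n$, and it misses all other points with probability at least $c$. In that case the two Voronoi cells are adjacent.

The expected number of adjacent pairs is therefore at least
$$
c\,n^2\int_{1/n}^1\rho^{d-2}\,\mathrm d\varphi=c\,n\log n.\qquad\square
$$

### 2.3 The lifted polytope and its slivers

From now on we assume that $\|\Lambda\|_*<\infty$. Put $\hat p=(p,|p|^2)\in\mathbb R^{d+1}$. The faces of $\mathrm{Vor}(P)$ correspond to the lower faces of the convex hull of $\hat P$. The measure $\Lambda$ gives no mass to spheres or flats of dimension at most $d-2$. So, almost surely, any $d+1$ points of $\hat P$ are affinely independent.

The hull may still fail to be simplicial, because a surface can contain pieces of spheres or planes. We break ties by replacing $\hat X_i$ with $\hat X_i+\tau G_i$, where the $G_i$ are independent Gaussian vectors and $\tau>0$ is infinitesimal. This is well defined, since the signs of the determinants involved are constant for small $\tau$.

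A nonempty subset of $P$ is a *face* if some nonzero affine function vanishes on its perturbed points and is positive on the others. Faces with $d+1$ points are *facets*, and faces with $d$ points are *bases*. We denote by $f(P)$ the number of facets, and we use two standard facts.

- **(F1)** Nonempty subsets of faces are faces. If $F$ is a face of $P$ and $F\subset P'\subset P$, then $F$ is a face of $P'$.
- **(F2)** If $P$ has at least $d+1$ points, every face lies in a facet. There are thus always at most $(d+1)f(P)+1$ bases. Moreover $|\mathrm{Vor}(P)|\le2^{d+1}(f(P)+1)$, because the face numbers of a polytope are lower semicontinuous [21, §5.3].

A facet $T$ *belongs to* $Q\in\mathcal D_\ell$ if $\ell\le\operatorname{diam}T<2\ell$ and $Q$ contains the vertex of $T$ of smallest index. Every facet belongs to exactly one cube, and then $T\subset5Q$. A cube is *active* if some facet belongs to it.

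We measure facets at their own scale. If $Q$ has center $o$, put
$$
L_Q(p)=(u,|u|^2),\qquad u=(p-o)/\ell .
$$
This is the image of $\hat p$ under an invertible affine map. On $5Q$ it is bounded by $C$, and
$$
|p-q|/\ell\le|L_Q(p)-L_Q(q)|\le C|p-q|/\ell .
$$
For a set $T$ of $j+1$ points, $[T]_Q$ denotes the $j$-dimensional volume of the simplex spanned by $L_Q(T)$.

**Lemma 2.1.** *The sum of $[T]_Q$ over the facets that belong to $Q$ is at most $C$.*

*Proof.* By (F1), these facets are facets of $P\cap5Q$. After the affine map, the perturbed hull of $P\cap5Q$ is a convex set inside a ball of radius $C$. Its surface area is at most that of the ball. We conclude by letting $\tau\to0$. $\square$

The next lemma is the geometric core of the proof. Let $F\subset5Q$ be a set of $d$ points with affinely independent lifts, and let $v>0$. We denote by $R(F,Q,v)$ the set of $x\in5Q$ such that $T=F\cup\{x\}$ satisfies
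$$
\operatorname{diam}T\ge\ell,\qquad[T]_Q\le v,\qquad[T\setminus\{p\}]_Q\le[F]_Q\ \text{ for all }p\in F .
$$

**Lemma 2.2.** *If $R(F,Q,v)$ is nonempty, then $\operatorname{diam}F\ge c\,\ell$. Moreover,*
$$
\Lambda\big(R(F,Q,v)\big)\le C\,\Theta_\Lambda(Q)\,v .
$$

*Proof.* Let $w_1,\dots,w_d$ be the points of $L_Q(F)$, and let $H$ be their affine hull, of dimension $d-1$. Let $a\le C$ be the smallest height of the simplex that they span. For $x\in R(F,Q,v)$, let $x'=\sum\lambda_jw_j$, with $\sum\lambda_j=1$, be the orthogonal projection of $L_Q(x)$ on $H$. Put $z=|L_Q(x)-x'|$.

*Position of $x$.* Replacing $w_j$ by $L_Q(x)$ gives a simplex whose projection on $H$ has volume $|\lambda_j|\,[F]_Q$. Since $[F]_Q$ is maximal, $|\lambda_j|\le1$.

Maximality also makes $z$ the smallest height of $L_Q(T)$. The height of $L_Q(T)$ at $w_j$ is at most that of $L_Q(F)$ at $w_j$, so $z\le a$. As $[T]_Q=z[F]_Q/d$, we get
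$$
z\le z_0:=\min\big(a,\ d\,v/[F]_Q\big).
$$
It follows that $|L_Q(x)-w_j|\le(d+1)\operatorname{diam}L_Q(F)$ for every $j$. Since $\operatorname{diam}L_Q(T)\ge1$, this proves $\operatorname{diam}F\ge c\ell$.

*A thin shell.* Let $K\subset H$ be the convex body of points whose barycentric coordinates lie in $[-2,2]$. It is contained in a ball of radius $C$, and its volume is at most $C[F]_Q$.

The convex function $\psi(u,t)=|u|^2-t$ vanishes on the image of $L_Q$. At the midpoint of $L_Q(p)$ and $L_Q(q)$ it equals $-|p-q|^2/(4\ell^2)$. So there is a point $m\in K$ with $\psi(m)\le-c_0$, where $c_0>0$ depends only on $d$. We claim that for every $t>0$,
$$
\mathcal H^{d-1}\big(K\cap\{|\psi|\le t\}\big)\le C\,t\,[F]_Q. \tag{1}
$$
This is trivial if $t\ge c_0/3$. Otherwise, let $K_t=K\cap\{\psi\le t\}$, and shrink $K_t$ towards $m$ by the ratio $\lambda=1-3t/c_0$. The resulting set lies in $K_t$. By convexity, $\psi\le\lambda t-(1-\lambda)c_0<-t$ on it. The left side of (1) is therefore at most $(1-\lambda^{d-1})\,\mathcal H^{d-1}(K_t)$, which proves the claim.

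*Covering.* Choose a maximal $z_0$-separated family among the projections $x'$, and let $J$ be its cardinality. The balls of $H$ of radius $z_0/2$ around these points have disjoint interiors. They lie in $K$, because a move of length $a/2$ changes each barycentric coordinate by at most $1/2$. They are within distance $2z_0$ of the zero set of $\psi$, so $|\psi|\le Cz_0$ on them. By (1),
$$
Jz_0^{d-1}\le Cz_0[F]_Q\le Cv .
$$
The set $R(F,Q,v)$ is covered by $J$ balls of radius $2z_0\ell$. Since $z_0\le C$, each of them meets $5Q$ in a set of mass at most $C\,\Theta_\Lambda(Q)z_0^{d-1}$. The lemma follows. $\square$

### 2.4 Proof of Theorem 2.1

We first prove a local form of the theorem. Let $P_j$ be the $2^{-j}$-thinning of $P$, so that $P_0=P$, and put
$$
W_j=\sum_Q\Theta_\Lambda(Q)\,\Pr(Q\text{ is active for }P_j),
$$
where the sum runs over all dyadic cubes of side at most $1$.

**Proposition 2.2.** *One has $\mathbb E f(P)\le1+C\sup_{j\ge0}W_j$.*

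*Proof.* Cubes with $\Theta_\Lambda(Q)=0$ are almost surely inactive, and we ignore them. Let $\theta>0$ be a constant to be chosen. A facet $T$ belonging to $Q$ is a *sliver* if $[T]_Q\le\theta/\Theta_\Lambda(Q)$.

By Lemma 2.1, at most $C\,\Theta_\Lambda(Q)/\theta$ of the facets belonging to $Q$ are not slivers. The expected number of such facets of $P$ is thus at most $CW_0/\theta$.

We now count the slivers. For a set $F$ of $d$ points, let $R(F)$ be the union of the sets $R(F,Q,\theta/\Theta_\Lambda(Q))$ over the cubes with $F\subset5Q$ and $\operatorname{diam}F<2\ell$. By Lemma 2.2, a cube contributes only if $\ell$ is comparable to $\operatorname{diam}F$. Hence at most $C$ cubes contribute, and
$$
\Lambda(R(F))\le C\theta. \tag{2}
$$

For a set $I$ of $d$ indices, write $X_I=\{X_j:j\in I\}$. By choosing its largest base, we can write every sliver as $X_I\cup\{X_i\}$ with $X_i\in R(X_I)$. By (F1), the event
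$$
E_{I,i}=\{X_I\text{ is a base of }P\setminus\{X_i\}\}
$$
then holds. This event and the region $R(X_I)$ are determined by the points other than $X_i$ and their perturbations. Integrating over $X_i$ gives
$$
\mathbb E\,\#\{\text{slivers}\}\le\sum_I\sum_{i\notin I}\mathbb E\big[\mathbf 1_{E_{I,i}}\ \mu_i(R(X_I))\big].
$$

Let $q_I$ be the probability that $X_I$ is a base of $P_1$, conditionally on $P$ and on the perturbations. With probability $2^{-d-1}$, the thinning keeps the indices of $I$ and discards $i$. By (F1), we get $\mathbf 1_{E_{I,i}}\le2^{d+1}q_I$, a bound that does not depend on $i$. Summing over $i$ and using (2) and (F2),
$$
\mathbb E\,\#\{\text{slivers}\}\le C\theta\sum_I\mathbb E\,q_I\le C\theta\big((d+1)\,\mathbb Ef(P_1)+1\big).
$$
We choose $\theta$ so that $C\theta(d+1)\le1/2$.

The argument uses only that the intensity of the sample is at most $\Lambda$. It therefore applies to every $P_j$, and gives
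$$
\mathbb Ef(P_j)\le CW_j+\tfrac12\,\mathbb Ef(P_{j+1})+\tfrac12 .
$$
Since $f$ is bounded by $\binom n{d+1}$, iterating this inequality proves the proposition. $\square$

It remains to bound $W_j$. An active cube $Q\in\mathcal D_\ell$ contains a sample point, which has probability at most $\Lambda(Q)$. If $Q_1$ is the dyadic cube of side $1$ containing $Q$, then
$$
\Lambda(Q)\le C\ell^{d-1}\Theta_\Lambda(Q_1)\le C\ell^{d-1}\|\Lambda\|_* .
$$
Consequently,
$$
W_j\le\|\Lambda\|_*\sum_\ell\min\big(1,\ C\ell^{d-1}\|\Lambda\|_*\big)\le C\|\Lambda\|_*\log(2+\|\Lambda\|_*).
$$
Proposition 2.2 then yields
$$
\mathbb Ef(P)\le1+C\|\Lambda\|_*\log(2+\|\Lambda\|_*), \tag{3}
$$
and Theorem 2.1 follows from (F2). $\square$

## 3 Linear bound for smooth hypersurfaces

The logarithm in Theorem 2.1 arises only if a fixed proportion of the cubes is active at many scales. On a smooth hypersurface, activity at intermediate scales is concentrated near the ridges, as in the three-dimensional analyses [4, 14].

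### 3.1 Ridges

Let $S$ be a compact $C^4$ hypersurface without boundary. Near $x\in S$, write $S$ as the graph of a function $g_x$ over its tangent plane, and let $\mathrm{II}_x=D^2g_x(0)$ be the shape operator. We set
$$
\varrho(x)=\min_{|e|=1}\Big(\big|\mathrm{II}_xe-\langle\mathrm{II}_xe,e\rangle e\big|+\big|D^3g_x(0)(e,e,e)\big|\Big).
$$
This function is Lipschitz. Its zeros are the *ridge points*, which include the points where a principal curvature is stationary along its own direction.

**Definition 3.1.** The hypersurface $S$ has *thin ridges* if there is $\alpha>0$ such that $\mathcal H^{d-1}(\{\varrho\le t\})=O(t^\alpha)$ as $t\to0$.

**Example 3.1 (Generic hypersurfaces).** The two expressions in $\varrho$ define a section of a bundle of rank $d-1$ over the unit tangent bundle, which has dimension $2d-3$. They can be varied freely by changing the $3$-jet of $S$. By Thom's transversality theorem, the section is transverse to zero for a generic smooth $S$. Its zeros then form a compact manifold of dimension $d-2$, and $\varrho$ is at least a constant times the distance to the projection of this manifold. So $S$ has thin ridges, with $\alpha=1$.

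**Example 3.2 (Analytic hypersurfaces).** If $S$ is real-analytic, then $\varrho$ is continuous and subanalytic. By the Łojasiewicz inequality [5], $S$ has thin ridges unless its ridge points fill an open set, as they do on a torus of revolution.

### 3.2 Size of the Voronoi diagram

**Theorem 3.1.** *Let $S$ have thin ridges. Let $P$ consist of $n$ independent points of $S$ whose common density lies between two positive constants. Then $\mathbb E\,|\mathrm{Vor}(P)|=O(n)$.*

*Proof.* Constants may now depend on $S$ and on the density bounds. We have $\Theta_\Lambda(Q)\le Cn\ell^{d-1}$. Conditionally on its cardinality, $P_j$ consists of independent points with the same density.

By Proposition 2.2, it suffices to prove the following for a sample of any cardinality $m\ge1$: the expected number of active cubes in $\mathcal D_\ell$ is at most $\gamma_\ell\,\ell^{1-d}$, where $\sum_\ell\gamma_\ell\le C$.

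Put $\varepsilon=m^{-1/(d-1)}$, and fix a large constant $C_0$. There are at most $m$ active cubes of each side, so for $\ell\le C_0\varepsilon$ we take $\gamma_\ell=(\ell/\varepsilon)^{d-1}$. For $\ell\ge1/C_0$ we take $\gamma_\ell=C$. In the remaining range, set
$$
\eta=\sqrt{\ell\varepsilon},\qquad s=\sqrt{\varepsilon/\ell}+\ell .
$$
Then $s$ is small, $s\ge\varepsilon^{1/3}$, and $\eta\le s\ell\le s^2$.

Call a cube $Q$ that meets $S$ *well sampled* if two conditions hold:

- every point of $S$ within $10\ell$ of $Q$ is within $\eta$ of the sample;
- every point of $S$ is within $s$ of the sample.

By a union bound over nets, this fails with probability at most
$$
C(\ell/\eta)^{d-1}e^{-c(\eta/\varepsilon)^{d-1}}+Cs^{1-d}e^{-c(s/\varepsilon)^{d-1}}\le Cs .
$$

Suppose that $Q$ is well sampled and active. There is then a facet with vertices $x\in Q$ and $y$ such that $\ell/2\le|x-y|<2\ell$. We show that $\varrho(x)\le C\sqrt s$.

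Letting $\tau\to0$ in the supporting function of this facet, we obtain a function
$$
\phi(p)=a|p-x|^2+\langle b,p-x\rangle,\qquad a^2+|b|^2=1,
$$
that is nonnegative on the sample and vanishes at $y$. Split $b$ into its tangential part $b'$ and its normal component $\beta$. In the graph chart at $x$,
$$
\phi(u)=a\big(|u|^2+g_x(u)^2\big)+\langle b',u\rangle+\beta g_x(u).
$$
This function has bounded $C^4$ norm. Its Hessian at $0$ is $M=2a\,\mathrm{Id}+\beta\,\mathrm{II}_x$, and its third derivative at $0$ is $\beta D^3g_x(0)$.

In the chart, every $u$ with $|u|\le\ell$ is a convex combination of sample points at distance $O(\eta)$ from $u$. The same holds for $|u|\le\sqrt s$ with distance $O(s)$. Taylor's formula gives
$$
\phi(u)\ge-C\eta^2\quad(|u|\le\ell),\qquad\phi(u)\ge-Cs^2\quad(|u|\le\sqrt s). \tag{4}
$$

Evaluating the first inequality at $|u|=\eta$, in the direction of $-b'$, gives $|b'|\le C\eta$. Adding its values at $\pm u$ with $|u|=\ell$ gives $M\ge-Cs\,\mathrm{Id}$.

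Let $e$ be the direction of $y$ in the chart. From $\phi(y)=0$ we get $|\langle Me,e\rangle|\le C(\eta/\ell+\ell)=Cs$. Since $a^2+\beta^2\ge1-C\eta^2$, this forces $|\beta|\ge c$. Since $M+Cs\,\mathrm{Id}$ is bounded and positive semi-definite, it also gives $|Me|\le C\sqrt s$. Hence
$$
\big|\mathrm{II}_xe-\langle\mathrm{II}_xe,e\rangle e\big|\le C\sqrt s .
$$

Finally, expand the second inequality of (4) at $u=\pm\sqrt s\,e$. All terms except the cubic one are $O(s^2)$, so $|D^3g_x(0)(e,e,e)|\le C\sqrt s$. This proves $\varrho(x)\le C\sqrt s$.

As $\varrho$ is Lipschitz, $\varrho\le C\sqrt s$ on $S\cap\mathbb B(x,\ell)$. The thin ridge condition shows that at most $Cs^{\alpha/2}\ell^{1-d}$ cubes contain such a point $x$. We may therefore take $\gamma_\ell=C(s+s^{\alpha/2})$. The sum of these numbers over the dyadic $\ell\in[C_0\varepsilon,1/C_0]$ is bounded by convergent geometric series in $\ell$ and in $\varepsilon/\ell$. $\square$

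## 4 Size of the distance to a measure

### 4.1 The $k$-distance

For an integer $k$, the squared $k$-distance $d_{P,k}^2(x)$ is the mean of the squared distances from $x$ to its $k$ nearest neighbors in $P$. It is a power distance whose sites are barycenters of $k$ points, and its power diagram is the order-$k$ Voronoi diagram $\mathrm{Vor}_k(P)$ [22]. Only the barycenters with a nonempty cell are needed.

We break ties as in Section 2.3. This amounts to giving the points infinitesimal displacements and weights, and it destroys no cell.

### 4.2 Size of the order-$k$ diagram

**Theorem 4.1.** *Let $P$ be a random sample of exactly $n\ge d+2$ points with $\|\Lambda\|_*\le An$, for instance the sample of Corollary 2.1 with $A$ enlarged. For $1\le k<n$,*
$$
\mathbb E\sum_{j=1}^k|\mathrm{Vor}_j(P)|\le C_2\,k^d\,n\log(2n/k),
$$
*where $C_2$ depends only on $d$ and $A$.*

*Proof.* We apply the sampling argument of [10] to (3). Call an oriented hyperplane through $d+1$ perturbed lifted points *shallow* if at most $k$ points lie on its negative side. Let $N$ be the number of shallow hyperplanes.

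Let $P'$ be the $p$-thinning of $P$, with $p=1/(k+1)$. The $d+1$ points of a shallow hyperplane form a facet of $P'$ with probability at least $p^{d+1}(1-p)^k\ge p^{d+1}/e$. Each facet arises from at most two oriented hyperplanes. Since $P'$ has intensity $p\Lambda$, inequality (3) gives
$$
\mathbb EN\le2e\,(k+1)^{d+1}\,\mathbb Ef(P')\le C_2\,k^d\,n\log(2n/k).
$$

It remains to compare the number of faces with $N$. A face of $\mathrm{Vor}_j(P)$ is labelled by the sets $I$ and $O$ of points lying inside and on a suitable sphere. For a cell, $|I|=j$ and $O=\emptyset$. For the other faces, $|I|<j<|I|+|O|$. A given label occurs for at most $d+1$ values of $j$.

Consider the affine functions on $\mathbb R^{d+1}$ that are nonpositive on the lifts of $I$, zero on those of $O$, and nonnegative on the others. They form a nonzero pointed polyhedral cone. Any extreme ray of this cone defines a shallow hyperplane. The label is determined by this hyperplane and by the status of its $d+1$ points. Hence there are at most $3^{d+1}N$ labels. $\square$

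**Remark 3.** The bound is near-linear when $k$ is constant, as in the experiments of [11], or polylogarithmic in $n$. It is not near-linear when $k$ grows like a power of $n$. It concerns the exact $k$-distance, and says nothing about the power diagram of the witnessed one.

## 5 Computation

We work in the real RAM model with $d$ fixed, and we use the analysis of randomized incremental convex hull algorithms [10, 9]. Let $f_r$ be the expected number of facets of a random $r$-element subset of the input. Inserting the points in random order takes expected time $O(n\sum_{r\le n}f_r/r^2)$. Within this time, the algorithm also lists the input points that lie beyond each facet it creates.

**Proposition 5.1.** *Under the assumptions of Corollary 2.1, $\mathrm{Vor}(P)$ can be computed in expected time $O(n\log^2n)$. The diagram $\mathrm{Vor}_k(P)$ can be computed in expected time $O(k^{d+1}n\log^3n)$ by an algorithm that succeeds with probability at least $1-1/n$.*

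*Proof.* A random $r$-element subset of $P$ consists of $r$ independent points with the same law. By (3), $\mathbb Ef_r=O(r\log r)$, and the first claim follows.

A shallow hyperplane is created as a facet whenever its $d+1$ points are inserted before the points on its negative side. This has probability at least
$$
\binom{k+d+1}{d+1}^{-1}\ge(k+1)^{-d-1}.
$$
There are at most $2n^{d+1}$ shallow hyperplanes. After $C(k+1)^{d+1}\log n$ runs with independent orders, all of them have therefore been found with probability at least $1-1/n$, each with the points on its negative side.

These hyperplanes include the vertices of $\mathrm{Vor}_k(P)$, and each vertex determines the labels of the faces around it. Sorting the labels assembles the diagram, in expected time $O(k^{d+1}n\log^2n)$ by Theorem 4.1. $\square$

Given a power diagram, Algorithm 1 of [11] clips each cell by a scaled copy of a fixed polytope approximating the ball, then integrates a quadratic function over the result. This takes time linear in the size of the diagram. For fixed $k$, the covariance matrices that it returns can thus be obtained for the exact $k$-distance in expected time $O(n\log^3n)$, on any regular surface and in the presence of random noise and outliers.
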